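\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\pp}{\mathbb P}
\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\EE}{\mathcal E}
\newcommand{\nm}[1]{[\![#1]\!]}
\numberwithin{equation}{section}

\title[Rank-based models with measurable coefficients]{Functional central limit theorems for rank-based models with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove functional central limit theorems for diffusions that interact through their ranks. The coefficients are bounded, measurable and uniformly elliptic, and the initial distribution function $F$ is arbitrary. At positive times the fluctuations of the ranked particles converge locally uniformly to a Gaussian field governed by a linear SPDE. Those of the empirical distribution function converge as an $L^1(\rr)$-valued process if and only if $\int\sqrt{F(1-F)}<\infty$. For a H\"older continuous diffusion coefficient we also obtain a Donsker theorem on the whole line. This strengthens a theorem of Kolli and Shkolnikov in both its hypotheses and its mode of convergence.
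\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the large $n$ fluctuations of the particle systems
\begin{equation}\label{sde}
\mathrm dX^{(n)}_i(t)=b_n\big(F_n(t,X^{(n)}_i(t))\big)\dd t+\sigma_n\big(F_n(t,X^{(n)}_i(t))\big)\dd W^{(n)}_i(t),\quad 1\le i\le n.
\end{equation}
The $W_i^{(n)}$ are independent standard Brownian motions, and $F_n(t,\cdot)$ is the cumulative distribution function (CDF) of $\rho^{(n)}(t):=\frac1n\sum_i\delta_{X_i^{(n)}(t)}$. Thus the $k$-th particle from the left, $X^{(n)}_{(k)}(t)$, has drift $b_n(k/n)$ and volatility $\sigma_n(k/n)>0$. These are the rank-based models of stochastic portfolio theory \cite{FK}. They have weak solutions, unique in law by \cite{BP}.

When $b_n,\sigma_n$ discretize continuous functions $b,\sigma$ on $[0,1]$, \textsc{Jourdain} and \textsc{Reygner} \cite{JR} showed that $F_n$ approaches the solution of the porous medium equation
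\begin{equation}\label{pme}
R_t=\Sigma(R)_{xx}-B(R)_x,\qquad R(0,\cdot)=F_\lambda .
\end{equation}
Here $F_\lambda$ is the CDF of the initial law $\lambda$, $a:=\sigma^2/2$, $\Sigma(r):=\int_0^ra$ and $B(r):=\int_0^rb$. The central limit theorem for
\[
G_n:=\sqrt n\,(F_n-R)
\]
is due to \textsc{Kolli} and \textsc{Shkolnikov} \cite[Theorem 1.2]{KS}. They take $b_n=b$ and $\sigma_n=\sigma$ with H\"older continuous derivatives, and $\lambda$ with a bounded density and a finite moment of order greater than two. They obtain convergence of the finite-dimensional distributions of $G_n(t,x)\dd x$, and of its space-time analogue, in the weak-$*$ topology of measures.

That theorem has since been applied to nonlinear observables \cite{ASZ} and adapted to common noise \cite{KSa}. For constant $\sigma$ and continuous $b$, \textsc{Bencheikh} and \textsc{Jourdain} \cite{BJ} proved that $\sup_{t\le T}\E\|G_n(t)\|_{L^1}$ stays bounded provided that
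\[
J(\lambda):=\int_\rr\sqrt{F_\lambda(1-F_\lambda)}\dd x<\infty .
\]
By \cite[Theorem 2.1]{dGM}, this condition characterizes the $L^1$ central limit theorem for an i.i.d.\ sample. The recent fluctuation theorems for mean field systems in \cite{JT,PW,SY,WZZ} require a diffusion coefficient that is constant or regular in the measure variable, so they do not cover \eqref{sde}.

We show that the central limit theorem needs no regularity of $b$, $\sigma$ or $\lambda$, and that it holds in the strong topologies known for i.i.d.\ samples. Put $B_n(k/n):=\frac1n\sum_{j\le k}b_n(j/n)$ and $\Sigma_n(k/n):=\frac1{2n}\sum_{j\le k}\sigma_n(j/n)^2$.

\begin{assumption}\label{asmp}
There is a $K\ge1$ for which the following hold.
\begin{enumerate}[(a)]
\item The initial positions are i.i.d.\ with an arbitrary law $\lambda$.
\item The functions $b$ and $\sigma>0$ are Borel, $|b|,|b_n|\le K$ and $K^{-1}\le\sigma^2/2,\,\sigma_n^2/2\le K$.
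\item Both $D_n=B_n-B$ and $D_n=\Sigma_n-\Sigma$ satisfy, on $\{0,\frac1n,\ldots,1\}$,
\[
|D_n(r)-D_n(r')|\le K\sqrt{|r-r'|/n}\qquad\text{and}\qquad\sqrt n\,\max|D_n|\to0 .
\]
\end{enumerate}
\end{assumption}

Part (c) only concerns the discretization. It holds with $D_n=0$, for all $b,\sigma$, if $b_n(k/n)$ and $\sigma_n(k/n)^2$ are the averages of $b$ and $\sigma^2$ over $[\frac{k-1}n,\frac kn]$ (the choice made for the drift in \cite{JM,BJ}). It also holds for the choice $b_n=b$, $\sigma_n=\sigma$ of \cite{KS} if $b,\sigma$ have finite $p$-variation for some $p\in[1,2)$. Indeed, H\"older's inequality then gives $|D_n(k/n)-D_n(j/n)|\le C|k-j|^{1-1/p}/n$. This includes functions of bounded variation and H\"older functions of exponent above $1/2$.

We will see that \eqref{pme} has a unique solution, and that $w:=\Sigma(R)_x$ is positive and continuous for $t>0$. We set $R_x:=w/a(R)$ and write $\rho(t)$ and $q(t,\cdot)$ for the measure and the quantile function belonging to $R(t,\cdot)$. The limiting SPDE is
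\begin{equation}\label{spde}
G_t=(a(R)G)_{xx}-(b(R)G)_x+\sigma(R)R_x^{1/2}\,\dot W,\qquad G(0,\cdot)=\beta(F_\lambda(\cdot)),
\end{equation}
with a space-time white noise $\dot W$ and an independent Brownian bridge $\beta$. By a solution we mean a random field that lies in $L^2([0,T]\times\rr,(1+x^2)^{-1}\mathrm dx\dd t)$ for all $T$ and satisfies, for each $\zeta\in C_c^\infty([0,\infty)\times\rr)$ almost surely,
\begin{equation}\label{weak}
\int\zeta(0,\cdot)\beta(F_\lambda)+\iint\big(\zeta_t+b(R)\zeta_x+a(R)\zeta_{xx}\big)G+\iint\zeta\,\sigma(R)R_x^{1/2}\dd W=0 .
\end{equation}
Convergence in law \emph{uniformly on} a set $E$ means weak convergence in $\ell^\infty(E)$, as in \cite[Section 1.5]{VW}.

\begin{theorem}\label{main}
Under Assumption \ref{asmp}, the SPDE \eqref{spde} has a unique solution $G$. It is centered Gaussian and has a version for which $Z:=a(R)G$ is continuous on $(0,\infty)\times\rr$. The convergences in law below hold jointly with $G_n(0)\to\beta(F_\lambda)$.
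\begin{enumerate}[(a)]
\item Locally uniformly on $(0,\infty)\times\rr$ and on $(0,\infty)\times(0,1)$, respectively,
\begin{gather*}
Z_n:=\sqrt n\,\big(\Sigma(F_n)-\Sigma(R)\big)\to Z,\\
\sqrt n\,\big(X^{(n)}_{(\lceil nu\rceil)}(t)-q(t,u)\big)\to-(G/R_x)(t,q(t,u)).
\end{gather*}
If $\sigma$ is continuous, then also $G_n\to G$ locally uniformly on $(0,\infty)\times\rr$.
\item If $J(\lambda)<\infty$, then $G_n\to G$ in $C((0,\infty),L^1(\rr))$, with the norm topology on $L^1(\rr)$. If in addition $\sigma$ has finite $p$-variation for some $p<\infty$, the convergence holds in $C([0,\infty),L^1(\rr))$.
\item If $J(\lambda)=\infty$, then $\|G_n(t)\|_{L^1}\to\infty$ in probability for every $t\ge0$.
\item If $\sigma$ is H\"older continuous with any exponent, then $G_n\to G$ uniformly on $[\delta,T]\times\rr$ for all $0<\delta<T$. One may take $\delta=0$ if $\lambda$ has a bounded density.
\end{enumerate}
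\end{theorem}

\begin{rmk}
Under the hypotheses of \cite{KS}, parts (b) and (d) give convergence both in $C([0,T],L^1(\rr))$ and uniformly on $[0,T]\times\rr$. The mild solution used there has bounded variance on strips and satisfies \eqref{weak} by \cite[Proposition 5.3]{KS}, so it equals $G$. Hence Theorem \ref{main} contains \cite[Theorem 1.2]{KS}.
\end{rmk}

\begin{rmk}
For $b_n=b$ the H\"older threshold $1/2$ is sharp. Take $\sigma=1$, $\lambda=\delta_0$ and the $\frac12$-H\"older function $b(r)=\sum_{j\ge0}2^{-j/2}\cos(2\pi2^jr)$. Then $\int G_n(t,x)\dd x$ is Gaussian with variance $t$ and mean $-t\sqrt n\,B_n(1)$. This mean is $-(2+\sqrt2)t$ when $n$ is a power of $2$ and is $0$ for odd $n\ge3$, so (b) fails.
\end{rmk}

\begin{rmk}
Some extra condition is needed at time $0$. For (b) this is shown in Remark \ref{counter}. For (d), the uniform limit theorem already fails for independent Brownian motions started at the origin \cite{KKZ}. We do not claim that the $p$-variation, H\"older and bounded density conditions are the weakest possible. As in \cite{KS}, degenerate $\sigma$ is not treated.
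\end{rmk}

The proof also gives the optimal rate in the hydrodynamic limit, in the Wasserstein distance $W_1(\rho^{(n)}(t),\rho(t))=\|F_n(t)-R(t)\|_{L^1}$. It extends the bound of \cite{BJ} to rank-dependent $\sigma$ and places the supremum inside the expectation.

\begin{theorem}\label{rate}
Under Assumption \ref{asmp} there is a $C=C(K,T)$ such that, for all $n$,
\[
\E\Big[\sup_{t\le T}W_1\big(\rho^{(n)}(t),\rho(t)\big)^2\Big]\le C\,(1+J(\lambda))^2\,n^{-1}.
\]
\end{theorem}

The argument of \cite{KS} couples \eqref{sde} with independent particles, which requires Lipschitz coefficients. We instead restart \eqref{pme} from $F_n(s)$ and compare the result with $F_n$ on every parabolic scale. The comparison on one scale uses the classical $H^{-1}$ estimate for porous medium equations (see \cite{Va}, and \cite{CF} for related limit theorems for conservative SPDEs). Passing regularity from the limiting equation to its approximation, scale by scale, is an idea from homogenization \cite{AL}.

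Section \ref{prelim} contains the deterministic estimates. Section \ref{restart} treats the restarted solutions and proves Theorem \ref{rate}. Tightness is shown in Section \ref{tight}, and Section \ref{ident} identifies the limit and completes the proof of Theorem \ref{main}.

\section{Preliminaries}\label{prelim}

Replacing $X_i^{(n)}(t)$ by $T^{-1/2}X_i^{(n)}(Tt)$ preserves Assumption \ref{asmp} with a new $K$, so we take the time horizon to be $T=1$. Constants $c,C$ depend on $K$, on their subscripts, and on the H\"older norm or $p$-variation of $\sigma$ where that is assumed finite.

\subsection{Linear equations}

An \emph{$\ell$-weight} is a positive locally Lipschitz function $\varphi$ on $\rr$ with $|\varphi'|\le\varphi/\ell$. For instance, $\varphi_0:=(1+x^2)^{-1}$ is a $1$-weight. Given $\ell\in(0,1]$, an $\ell$-weight $\varphi$ and an interval $I=[s,s']$ of length at most $3\ell^2$, let $\HH:=L^2(I\times\rr,\varphi_0\dd x\dd t)$ and
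\begin{gather*}
\|y\|_\varphi^2:=\int y^2\varphi\dd x,\qquad\nm{y}^2:=\ell^{-2}\int_I\|y(t)\|_\varphi^2\dd t,\\
f^\#(t,x)^2:=\ell^{-1}\int_{-\ell}^\ell|f(t,x+z)-f(t,x)|^2\dd z .
\end{gather*}
Note that $\nm{f^\#}\le C\nm f$. Throughout, $\alpha,\nu$ denote measurable functions of $(t,x)$ with $K^{-1}\le\alpha\le K$ and $|\nu|\le K$.

\begin{lemma}\label{energy}
If $f,g\in\HH$ and $\|y_0\|_{\varphi_0}<\infty$, then
\begin{equation}\label{lin}
y_t=(\alpha y+f)_{xx}-(\nu y+g)_x,\qquad y(s)=y_0
\end{equation}
has a unique distributional solution in $\HH$, and $\nm y\le C\big(\|y_0\|_\varphi+\nm{f^\#}+\ell\nm{g^\#}\big)$.
\end{lemma}

\begin{proof}
Let $y\in\HH$ be a solution. Replacing $\varphi$ by $\min(\varphi,L\varphi_0)$ and letting $L\to\infty$ at the end, we may assume all norms finite. Parabolic scaling multiplies $\nu$ and $g$ by $\ell$ and reduces the estimate to $\ell=1$.

Let $\eta$ be a smooth probability density supported in $[-1,1]$. We have $f_{xx}=(f-\eta*f)_{xx}+(\eta'*f)_x$ and $g_x=(g-\eta*g)_x+\eta'*g$. Moreover $|f-\eta*f|+|\eta'*f|\le Cf^\#$, and likewise for $g$.

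Let $\mathcal K$ be convolution with $e^{-x}\mathbf 1_{\{x>0\}}$. It has norm at most $2$ on $L^2(\varphi)$, and $\partial_x\mathcal K=1-\mathcal K$. Put $V:=\mathcal Ky$, $U:=\alpha y+f-\eta*f$ and $d:=\|f^\#\|_\varphi+\|g^\#\|_\varphi$. Then
\[
V_x=y-V,\qquad V_t=U_x+E,\qquad\text{where }\|E\|_\varphi\le C(\|y\|_\varphi+d).
\]
The chain rule in the triple $H^1\subset L^2\subset H^{-1}$ with weight $\varphi$ gives
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|V\|_\varphi^2=-\int U\big((y-V)\varphi+V\varphi'\big)+\int EV\varphi\le-\frac{\|y\|_\varphi^2}{2K}+C\big(\|V\|_\varphi^2+d^2\big).
\]
Gronwall's lemma yields the estimate, and hence uniqueness. The equation for $V$ is coercive by the same computation, so existence follows from Lions' theorem \cite[Chapter 3]{LM}.
\end{proof}

Suppose that $f=g=0$ and that $\alpha,\nu$ are smooth with bounded derivatives. Then the solution is $P_{s,t}y_0:=\int y_0(z)\,\mathsf p(s,z;t,\cdot)\dd z$, where $\mathsf p$ is the transition density of the diffusion with generator $\alpha\partial_{xx}+\nu\partial_x$. Any It\^o process $X$ with drift bounded by $K$ and squared volatility bounded by $2K$ satisfies
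\begin{equation}\label{expm}
\E\big[e^{p|X(t)-X(s)|/\ell}\,\big|\,\FF_s\big]\le C_p,\qquad0\le t-s\le3\ell^2,\quad\ell\le1 .
\end{equation}
Hence $P_{s,t}$ is a positive contraction of $L^1(\rr)$, and for $\ell$-weights $\varphi$,
\begin{equation}\label{linL1}
\int\varphi\,|P_{s,t}y_0|\le C\int\varphi\,|y_0|,\qquad0\le t-s\le3\ell^2 .
\end{equation}

We also use three classical facts about $v_t=(\alpha v_x-\nu v)_x$; see \cite{AS}, \cite{Ar} and \cite[Chapter VI]{Li}. Let $Q_r=Q_r(t,x):=(t-r^2,t]\times(x-r,x+r)$ with $r\le1$.
\begin{enumerate}
\item[(P1)] For some $\gamma=\gamma(K)>0$, solutions in $Q_r$ satisfy $\sup_{Q_{r/2}}|v|+r^\gamma[v]_{\gamma,Q_{r/2}}\le Cr^{-3}\iint_{Q_r}|v|$, where $[\,\cdot\,]_\gamma$ is the parabolic H\"older seminorm.
\item[(P2)] Nonnegative solutions on $(0,3]\times\rr$ satisfy $v(s,z)\le v(t,x)\exp\big(C\frac{(x-z)^2}{t-s}+C\frac ts\big)$ for $s<t$.
\item[(P3)] Up to time $3$, the fundamental solution has two-sided Gaussian bounds with constants depending only on $K$.
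\end{enumerate}

\subsection{The porous medium equation and its linearization}

\begin{proposition}\label{wp}
For every CDF $F$, the equation \eqref{pme} with initial value $F$ has a unique $[0,1]$-valued distributional solution $R(t)=S_tF$. The maps $S_t$ form a semigroup on CDFs. The function $w=\Sigma(R)_x$ is locally H\"older continuous for $t>0$, with bounds depending only on $K$, and for $0<t\le3$,
\begin{equation}\label{gauss}
\frac c{\sqrt t}\int e^{-C(x-z)^2/t}\dd F(z)\le w(t,x)\le\frac C{\sqrt t}\int e^{-c(x-z)^2/t}\dd F(z).
\end{equation}
Moreover $\|S_tF-S_t\tilde F\|_{L^1}\le\|F-\tilde F\|_{L^1}$, and for $\ell\le1$, $\ell$-weights $\varphi$ and $t\le3\ell^2$,
\begin{equation}\label{L1}
\int\varphi\,|S_tF-S_t\tilde F|\le C\int\varphi\,|F-\tilde F|.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1.} The difference of two solutions solves \eqref{lin} with $f=g=0$, where $\alpha,\nu$ are difference quotients of $\Sigma,B$. This gives uniqueness.

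Assume for now that $a,b,F,\tilde F$ are smooth with bounded derivatives. Then there is a classical solution with bounded derivatives \cite[Chapter V, Theorem 8.1]{LSU}, and
\[
R_t=w_x-(b/a)(R)\,w,\qquad w_t=\big(a(R)w_x-b(R)w\big)_x,\qquad w(0)=a(F)F'.
\]
So (P3) gives \eqref{gauss}, and (P1) gives the H\"older bound. If $w\le\bar w$ on $Q_r(t,x)$, testing the first equation with a bump of width $|t-t'|^{1/2}$ shows that
\begin{equation}\label{mod}
|R(t',x')-R(t,x)|\le C\bar w\,\big(|x'-x|+|t'-t|^{1/2}\big),\qquad(t',x')\in Q_r(t,x).
\end{equation}
Let $R_\tau(t):=S_t((1-\tau)F+\tau\tilde F)$, and let $P^\tau$ be the linear evolution with $\alpha=a(R_\tau)$, $\nu=b(R_\tau)$. Differentiation in $\tau$ gives
\begin{equation}\label{interp}
\partial_\tau R_\tau(t)=P^\tau_{0,t}(\tilde F-F).
\end{equation}
The $L^1$ contraction and \eqref{L1} follow by integrating in $\tau$. Also $R_x(t)=P^0_{0,t}F'$ is a probability density, so $R(t)$ is a CDF.

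\textbf{Step 2.} In general, extend $a,b$ by constants and mollify $a,b,F$. For two approximations $R^i,R^j$, the difference solves \eqref{lin} with $f=(\Sigma^i-\Sigma^j)(R^j)$ and $g=(B^i-B^j)(R^j)$. By Lemma \ref{energy} the $R^i$ converge in $\HH$, and the limit is a solution. By Step 1, $R^i$ and $w^i$ converge locally uniformly for $t>0$, and the estimates pass to the limit. No mass escapes, by the upper bound in \eqref{gauss}. The semigroup property follows from uniqueness.
\end{proof}

Mollification does not increase H\"older seminorms, $p$-variations, or the largest mass of an interval of given length. The mass of an open interval is lower semicontinuous under weak convergence. By Step 2, we may therefore assume smooth data when using \eqref{interp} in the next two proofs.

For measurable $\alpha$, solutions of \eqref{lin} need not be locally bounded. The special form $\alpha=a(R)$ restores boundedness, because the equation has divergence form in the quantile variable.

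\begin{proposition}\label{smooth}
Let $F,\tilde F$ be CDFs, $\ell\in(0,1]$, $t\in[\ell^2,3\ell^2]$ and $x\in\rr$. Let $m$ be the mass that $F$ gives to $(x-\ell,x+\ell)$, and let $\Delta:=\ell^{-1}\int e^{-|z-x|/\ell}|F-\tilde F|(z)\dd z$.
\begin{enumerate}[(a)]
\item For every $\theta\in(0,1)$, $|S_tF-S_t\tilde F|(x)\le C_\theta\min(m^{-\theta}\Delta,\Delta^{1-\theta})$.
\item If $\sigma$ is H\"older continuous, then $|S_tF-S_t\tilde F|(x)\le C\Delta$.
\item Let $Q\subset(0,3]\times\rr$ be a compact rectangle, and let both CDFs give mass at least $m_0>0$ to $(-2,2)$. With $\gamma,C>0$ depending only on $K,Q,m_0$,
\[
\|\Sigma(S_\cdot F)-\Sigma(S_\cdot\tilde F)\|_{C^\gamma(Q)}\le C\int e^{-|z|}|F-\tilde F|(z)\dd z .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By scaling we may take $\ell=1$.

\textbf{Step 1.} Let $R=S_\cdot F$ be smooth, and let $y(t)=P_{0,t}y_0$ with $\alpha=a(R)$, $\nu=b(R)$. Define $v$ by $y(t,x)=R_x(t,x)\,v(t,R(t,x))$. With $v$ and its derivatives evaluated at $(t,R)$,
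\[
(a(R)y)_x-b(R)y=vR_t+a(R)R_x^2v_u,\qquad y_t=(vR_t)_x+R_xv_t .
\]
Therefore, in the variables $(t,u)=(t,R(t,x))$,
\begin{equation}\label{hodo}
v_t=\big(w^2a(u)^{-1}v_u\big)_u,\qquad|v|\dd u=|y|\dd x .
\end{equation}
Suppose that $\bar w/M\le w\le\bar w$ on $Q_r(t,x)$. Measure $t$ in units of $r^2$ and $u$ in units of $\bar wr$. Then \eqref{hodo} is uniformly parabolic on the image of $Q_r$, with constants depending only on $K$ and $M$. By \eqref{mod} and $R_x\ge\bar w/(KM)$, this image contains a cylinder of radius $c_M$ with top center $(t,R(t,x))$. So (P1) gives
\begin{equation}\label{local}
|y(t,x)|\le C_M\,r^{-3}\iint_{Q_r}|y| .
\end{equation}
It also bounds a H\"older norm of $a(R)y=w\,v(\cdot,R)$ on a smaller cylinder by $C_{M,r}\iint_{Q_r}|y|$.

In the setting of (c), \eqref{gauss} bounds $\Sigma(R_\tau)_x$ above and below near $Q$, uniformly in $\tau$. Since $\partial_\tau\Sigma(R_\tau)=a(R_\tau)\partial_\tau R_\tau$, part (c) follows from \eqref{interp} and \eqref{linL1}.

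\textbf{Step 2.} Assume $m>0$. We find a cylinder of radius at least $c_\theta m^\theta$ to which \eqref{local} applies with $M=C_\theta$. Let $w_i:=\sup_{Q_{2^{-i}}(t,x)}w$ for $i\ge1$, so that $cm\le w_i\le C$ by \eqref{gauss}. Take the first $i$ with $w_i\le2^{1/\theta}w_{i+1}$. Then $2^{(i-1)/\theta}\le C/m$, so $r:=2^{-i}\ge c_\theta m^\theta$.

Let $w$ attain the value $\bar w:=w_{i+1}$ at a point $(t',x')$ in the closure of $Q_{r/2}$. Since $w\le2^{1/\theta}\bar w$ on $Q_r$, (P1) provides an $\varepsilon=\varepsilon(K,\theta)\in(0,\frac14)$ with $w(t'-\varepsilon^2r^2,x')\ge\bar w/2$. By (P2), $c_\theta\bar w\le w\le\bar w$ on $Q_{\varepsilon r/2}(t,x)$. Now \eqref{local} and \eqref{linL1} give
\[
|y(t,x)|\le C_\theta\,m^{-\theta}\int e^{-|z-x|}|y_0(z)|\dd z .
\]
Apply this to \eqref{interp}. The mass belonging to $R_\tau(0)$ is at least $(1-\tau)m$, and $(1-\tau)^{-\theta}$ is integrable. This proves the first bound in (a).

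For the second bound, note that $\Delta\le2$. Let $\hat F:=(1-\Delta/2)F+(\Delta/2)H$, where $H$ is a CDF concentrated on $(x-1,x+1)$. Apply the first bound to the pairs $(\hat F,F)$ and $(\hat F,\tilde F)$. For both, the mass is at least $\Delta/2$ and the weighted distance is at most $2\Delta$.

\textbf{Step 3.} A uniformly elliptic diffusion with bounded drift, whose diffusion coefficient is H\"older continuous in space, has a transition density with Gaussian bounds depending only on these data \cite[Theorem 1.2]{MPZ}. If $\sigma$ is H\"older continuous, this applies on $[t/2,t]$, where $R_x\le C$. Thus $\mathsf p(t/2,z;t,x)\le Ce^{-|z-x|}$. Using \eqref{linL1} on $[0,t/2]$ and undoing the scaling, we get
\begin{equation}\label{linsup}
|P_{0,t}y_0(x)|\le C\ell^{-1}\int e^{-|z-x|/\ell}|y_0(z)|\dd z .
\end{equation}
Together with \eqref{interp} this proves (b).
\end{proof}

The last deterministic estimate is used only at time $0$.

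\begin{proposition}\label{layer}
Let $F,\tilde F$ be CDFs, $d:=\tilde F-F$, $\zeta\in C_c^\infty(\rr)$, $\varepsilon>0$ and $t\in(0,1]$.
\begin{enumerate}[(a)]
\item If $\sigma$ has finite $p$-variation, where $p\ge2$, then
\[
\|S_t\tilde F-S_tF-d\|_{L^1}\le2\|d-\varepsilon\zeta\|_{L^1}+C_{\zeta,p}\,\varepsilon\,t^{1/(2p)}.
\]
\item If $\sigma$ is $\gamma$-H\"older and $F,\tilde F$ give mass at most $\mu$ to every interval of length $\sqrt t$, then
\[
\|S_t\tilde F-S_tF-d\|_\infty\le C\|d-\varepsilon\zeta\|_\infty+C_{\zeta,\gamma}\,\varepsilon\,(\mu^\gamma+\sqrt t).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Write $P=P^\tau$. The operator $P_{0,t}$ contracts $L^1$, and in case (b) it is bounded on $L^\infty$ by \eqref{linsup}. By \eqref{interp} it suffices to estimate $P_{0,t}\zeta-\zeta$.

Put $s_0=0$. Given $s_i<t$, let $\ell_i^2:=t-s_i$ and choose an $\ell_i$-weight $\varphi$. The function $P_{s_i,\cdot}\zeta-\zeta$ solves \eqref{lin} on $[s_i,t]$ with $y_0=0$, $f=\alpha\zeta$ and $g=\nu\zeta$. By Lemma \ref{energy} there is an $s_{i+1}$ with $\ell_i^2/4\le t-s_{i+1}\le\ell_i^2/2$ such that $e_i:=P_{s_i,s_{i+1}}\zeta-\zeta$ satisfies
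\[
\|e_i\|_\varphi\le C\big(\nm{(\alpha\zeta)^\#}+\ell_i\|\zeta\|_\varphi\big).
\]
Since the coefficients are smooth, $P_{s_i,t}\zeta\to\zeta$, and so $P_{0,t}\zeta-\zeta=\sum_iP_{s_{i+1},t}\,e_i$.

For (a) take $\varphi=1+x^2$. As $R_\tau$ is monotone in $x$, the $p$-variation of $\alpha(r,\cdot)$ is at most that of $a$. Cutting $\rr$ into intervals of length $|z|$ gives $\int|\alpha(r,x+z)-\alpha(r,x)|^p\dd x\le C|z|$. Hence $\|e_i\|_{L^1}\le C\|e_i\|_\varphi\le C_\zeta\ell_i^{1/p}$, and we sum over $i$.

For (b) fix $x$ and take $\varphi=e^{-|\cdot-x|/\ell_i}$. By \eqref{gauss}, for $r\in[s_i,t]$ the function $R_\tau(r,\cdot)$ oscillates by at most $C\mu\ell_i/\sqrt t$ on intervals of length $\ell_i$. (For $i=0$ integrate \eqref{gauss}; for $i\ge1$ use $r\ge t/2$.) So \eqref{linsup}, applied from time $s_{i+1}$, gives
\[
|P_{s_{i+1},t}\,e_i(x)|\le C\ell_i^{-1/2}\|e_i\|_\varphi\le C_\zeta\big((\mu\ell_i/\sqrt t)^\gamma+\ell_i\big),
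\]
and we sum over $i$ again.
\end{proof}

\section{Estimates for restarted solutions}\label{restart}

We drop the superscript $(n)$ from $X_i$ and $W_i$, and write $\sigma_i(t):=\sigma_n(F_n(t,X_i(t)))$. We start from the equation for $F_n$ used in \cite[Lemma 5.2]{KS}. By the occupation time formula for $X_i-X_j$, the particles are distinct at almost all times. It\^o's formula for $\frac1n\sum_i\int_{X_i}^\infty\zeta$ and summation by parts then give, in the sense of distributions,
\begin{equation}\label{Fn}
\mathrm dF_n=\big(\Sigma_n(F_n)_{xx}-B_n(F_n)_x\big)\dd t-\frac1n\sum_{i=1}^n\sigma_i\,\delta_{X_i}\dd W_i .
\end{equation}

Let $R^s(t):=S_{t-s}F_n(s)$ be the solution restarted at time $s$. For $\ell\in(0,1]$ and an $\ell$-weight $\varphi$ put
\[
\EE(s,\ell,\varphi)^2:=\ell^{-2}\int_s^{s+3\ell^2}\|F_n(t)-R^s(t)\|_\varphi^2\dd t,\qquad m_\varphi(s):=\int\varphi\dd\rho^{(n)}(s).
\]
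By \eqref{expm} and Minkowski's inequality, for $p\ge1$,
\begin{equation}\label{mass}
\E[m_\varphi(t)^p\,|\,\FF_s]\le C_p\,m_\varphi(s)^p,\qquad0\le t-s\le3\ell^2 .
\end{equation}

\begin{proposition}\label{onescale}
For $p\ge2$, $\E[\EE(s,\ell,\varphi)^p\,|\,\FF_s]\le C_p\,(\ell\,m_\varphi(s)/n)^{p/2}$.
\end{proposition}

\begin{proof}
Let $\mathsf g_t$ be the heat kernel of $\partial_{xx}$, and define the $L^2(\varphi)$-valued stochastic integral
\[
N(t):=-\frac1n\sum_i\int_s^t\mathsf g_{t-r}(\cdot-X_i(r))\,\sigma_i(r)\dd W_i(r).
\]
For $\tau\le3\ell^2$ we have $\|\mathsf g_\tau(\cdot-z)\|_\varphi^2\le C\tau^{-1/2}\varphi(z)$. The Burkholder--Davis--Gundy inequality in Hilbert space, Minkowski's inequality and \eqref{mass} give
\begin{align*}
\E[\|N(t)\|_\varphi^p\,|\,\FF_s]&\le C_p\,\E\Big[\Big(\frac1n\int_s^t\frac{m_\varphi(r)}{\sqrt{t-r}}\dd r\Big)^{p/2}\,\Big|\,\FF_s\Big]\le C_p\Big(\frac{\ell\,m_\varphi(s)}n\Big)^{p/2}.
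\end{align*}
By Jensen's inequality $\nm N$ obeys the same bound.

Let $\alpha,\nu$ be the difference quotients of $\Sigma,B$ between $F_n$ and $R^s$. By \eqref{Fn} and the stochastic Fubini theorem, $y:=F_n-R^s-N$ almost surely lies in $\HH$ and solves \eqref{lin} with $y_0=0$ and
\[
f=(\alpha-1)N+(\Sigma_n-\Sigma)(F_n),\qquad g=\nu N+(B_n-B)(F_n).
\]
Assumption \ref{asmp}(c) gives $D_n(F_n)^\#(t,x)^2\le Cn^{-1}\rho^{(n)}(t)([x-\ell,x+\ell])$. Hence $\|D_n(F_n)^\#(t)\|_\varphi^2\le C\ell\,m_\varphi(t)/n$. Now apply Lemma \ref{energy} pathwise and use \eqref{mass}.
\end{proof}

We next chain these estimates. For $j\ge0$ and $t\in[0,1]$ let
\[
\ell_j:=2^{-j},\quad h_j:=4^{-j},\quad s_j=s_j(t):=h_j\big(\lfloor t/h_j\rfloor-2\big)^+,\quad A_j(t):=R^{s_j}(t).
\]
Then $s_j\le s_{j+1}$ and $t-s_j<3h_j$, while $t-s_j\ge2h_j$ if $t\ge2h_j$. Also
\begin{equation}\label{early}
A_j(t)=S_tF_n(0)\quad\text{if }t<3h_j,\text{ in particular if }j=0 .
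\end{equation}
If $s_{j+1}=0$, then $A_{j+1}(t)=A_j(t)$. Otherwise $I_j:=[s_{j+1}+h_{j+1}/2,\,s_{j+1}+h_{j+1}]$ lies in $[s_i,s_i+3h_i]$ for both $i=j$ and $i=j+1$, and for $r\in I_j$,
\begin{equation}\label{link}
A_{j+1}(t)-A_j(t)=S_{t-r}R^{s_{j+1}}(r)-S_{t-r}R^{s_j}(r),\qquad t-r\in[h_{j+1},3h_{j+1}].
\end{equation}
On average over $r\in I_j$, both restarted solutions are close to $F_n(r)$, and hence to each other.

\begin{proposition}\label{chain}
Let $\Lambda(x):=\int e^{-|x-z|}\lambda(\mathrm dz)$. For every $2$-weight $\psi$ and every $k\ge0$,
\[
\E\Big[\sup_{t\le1}\Big(\int\psi\,|F_n(t)-A_k(t)|\Big)^2\Big]\le\frac{C\,2^{-k/2}}n\Big(\int\psi\sqrt\Lambda\Big)^2 .
\]
\end{proposition}

\begin{proof}
Assume that $\Psi:=\int\psi\sqrt\Lambda$ is finite. The function $\omega:=\psi\Lambda^{-1/2}$ is a $1$-weight with $\int\psi^2/\omega=\Psi$. Since $\omega\le C\,e^{-|\cdot|}*\omega$, we have $\E\,m_\omega(0)\le C\int\omega\Lambda=C\Psi$.

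Let $\EE_j$ be the maximum of $\EE(s,\ell_j,\omega)$ over $s\in h_j\zz\cap[0,1]$. Apply \eqref{L1} to \eqref{link}, average over $r\in I_j$ and use the Cauchy--Schwarz inequality. This gives
\[
\sup_{t\le1}\int\psi\,|A_{j+1}(t)-A_j(t)|\le C\,\Psi^{1/2}(\EE_j+\EE_{j+1}).
\]
Proposition \ref{onescale} with $p=8$ and \eqref{mass} yield $\E[\EE_j^8\,|\,\FF_0]\le C\ell_j^{-2}(\ell_j\,m_\omega(0)/n)^4$. Hence $\E\,\EE_j^2\le C\ell_j^{1/2}\Psi/n$.

By \eqref{pme}, $|\int\zeta\,(S_rF-F)|\le C_\zeta r$ for test functions $\zeta$. Since the particle paths are continuous, $A_j(t)\to F_n(t)$ in distributions. The weighted $L^1$ norm is lower semicontinuous under this convergence, so the claim follows by summing over $j\ge k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
By the $L^1$ contraction,
\[
\|F_n(t)-R(t)\|_{L^1}\le\|F_n(t)-A_0(t)\|_{L^1}+\|F_n(0)-F_\lambda\|_{L^1}.
\]
The last term has $L^2(\pp)$ norm at most $J(\lambda)/\sqrt n$, by Minkowski's inequality. For the other term use Proposition \ref{chain} with $\psi=1$ and
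\begin{equation}\label{LJ}
\int\sqrt\Lambda\le C\sum_{z\in\zz}\lambda((z,z+1])^{1/2}\le C(1+J(\lambda)).
\end{equation}
The last inequality holds because, except for at most four $z$ near a median, $\lambda((z,z+1])\le2F_\lambda(1-F_\lambda)$ throughout one of the two adjacent unit intervals.
\end{proof}

\section{Existence of subsequential limits}\label{tight}

From now on constants may also depend on $\lambda$ and on the parameters $\delta,L$ below. Let $\psi_z:=e^{-|\cdot-z|/2}$ for $z\in\zz$. Then $(\int\psi_z\sqrt\Lambda)^2\le4\int\psi_z\Lambda$, which is summable in $z$. Summing Proposition \ref{chain} over $z$ gives
\begin{equation}\label{uloc}
\E\Big[\sup_{|z|\ge L}\,\sup_{t\le1}\Big(\int\psi_z|F_n(t)-A_k(t)|\Big)^2\Big]\le\frac{\epsilon_L\,2^{-k/2}}n,
\end{equation}
where $\epsilon_0<\infty$ and $\epsilon_L\to0$ as $L\to\infty$. Let $\Gamma_n(L):=\sup_{|z|\ge L}\sup_{t\le1}\int\psi_z|G_n(t)|$. Combining \eqref{uloc} for $k=0$ with \eqref{L1} and Donsker's theorem for $G_n(0)$, we get
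\begin{equation}\label{Gamma}
\Gamma_n(0)=O_\pp(1),\qquad\lim_{L\to\infty}\limsup_{n\to\infty}\pp(\Gamma_n(L)>\varepsilon)=0\quad\text{for all }\varepsilon>0 .
\end{equation}

\begin{proposition}\label{sup}
For all $\varepsilon>0$, $\delta\in(0,1)$ and $L<\infty$,
\[
\lim_{k\to\infty}\limsup_{n\to\infty}\pp\Big(\sqrt n\sup_{\delta\le t\le1,\,|x|\le L}|F_n(t,x)-A_k(t,x)|>\varepsilon\Big)=0 .
\]
If $\sigma$ is H\"older continuous, one may take $L=\infty$. If in addition $\lambda$ has a bounded density, one may also take $\delta=0$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} In each case \eqref{gauss} gives $R_x\le C$ on $[\delta/2,1]\times\rr$. As $F_n$ is monotone in $x$, it follows that $|F_n-R|^2(t,x)\le C\int_{x-1}^{x+1}|F_n(t)-R(t)|\le Cn^{-1/2}\Gamma_n(0)$ there. So the probability of
\[
\Omega_n:=\big\{\|F_n(t)-R(t)\|_\infty\le n^{-1/5}\text{ for all }t\in[\delta/2,1]\big\}
\]
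tends to $1$.

\textbf{Step 2.} Let $j_n:=\lceil4\log_2n\rceil$. For $j\le j_n$ put $\mu_j:=\ell_j+n^{-1/5}$ and $\varphi_{j,z}:=e^{-|\cdot-z|/\ell_j}$, and let
\[
\Delta_j:=\sup\big\{\ell_j^{-1/2}\EE(s,\ell_j,\varphi_{j,z}):\ s\in h_j\zz\cap[\delta/2,1],\ z\in\ell_j\zz\big\}.
\]
We always have $\sum_zm_{\varphi_{j,z}}(s)\le C$. On the $\FF_s$-measurable event $\{\|F_n(s)-R(s)\|_\infty\le n^{-1/5}\}$, integration by parts gives $m_{\varphi_{j,z}}(s)\le C\mu_j$. Summing Proposition \ref{onescale} over $s$ and $z$, we obtain
\[
\E[\mathbf 1_{\Omega_n}\Delta_j^p]\le C_p\,\ell_j^{-2}\mu_j^{p/2-1}n^{-p/2}.
\]
Since $\ell_j\ge c\mu_j^{20}$ for $j\le j_n$, the choice $p=410$ yields
\begin{equation}\label{Delta}
\E[\mathbf 1_{\Omega_n}\Delta_j]\le C\mu_j^{2/5}n^{-1/2}.
\end{equation}

\textbf{Step 3.} If $\delta>0$, take $k$ so large that $3h_k\le\delta/2$. Let $k\le j<j_n$, $t\in[\delta,1]$ and $|x|\le L+1$, and assume $s_{j+1}>0$. Consider Proposition \ref{smooth} at the point $x$ and scale $\ell_{j+1}$, with $F=R^{s_{j+1}}(r)$ and $\tilde F=R^{s_j}(r)$. By the Cauchy--Schwarz inequality there is an $r\in I_j$ for which $\Delta\le C(\Delta_j+\Delta_{j+1})$.

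Suppose that $L<\infty$ and $\delta>0$. By \eqref{gauss}, $R_x\ge c$ on $[\delta/2,1]\times[-L-2,L+2]$. If $\ell_j\ge n^{-1/6}$ and $n$ is large, then on $\Omega_n$ the CDF $F_n(s_{j+1})$ gives mass at least $c\ell_j$ to $(x-\ell_{j+1},x+\ell_{j+1})$. Applying \eqref{gauss} to $R^{s_{j+1}}$, we get $m\ge c\ell_j$. For these $j$ we estimate \eqref{link} by the first bound of Proposition \ref{smooth}(a), with $\theta=1/20$.

For the remaining $j$ we have $\mu_j\le2n^{-1/6}$, so \eqref{Delta} is at most $Cn^{-17/30}$. Here we use the second bound and Jensen's inequality. Altogether,
\begin{equation}\label{tele}
\E\Big[\mathbf 1_{\Omega_n}\sup_{\delta\le t\le1,\,|x|\le L+1}|A_{j_n}-A_k|\Big]\le C\,\ell_k^{7/20}n^{-1/2}+C\,j_n\,n^{-323/600}.
\end{equation}
The last term is $o(n^{-1/2})$. If $\sigma$ is H\"older continuous, Proposition \ref{smooth}(b) gives \eqref{tele} without any lower bound on $m$. This covers $L=\infty$ and $\delta=0$.

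\textbf{Step 4.} By \eqref{uloc} with $k=j_n$, we have $\sup_{t,x}\int_{x-1}^{x+1}|F_n(t)-A_{j_n}(t)|=O_\pp(n^{-3/2})$. Let $\eta:=n^{-3/4}$. The value $F_n(t,x)$ lies between the averages of $F_n(t,\cdot)$ over $[x-\eta,x]$ and $[x,x+\eta]$. So, uniformly in $t\in[\delta,1]$ and $|x|\le L$,
\begin{align*}
|F_n-A_k|(t,x)\le O_\pp(n^{-3/4})&+\sup_{|z|\le L+1}|A_{j_n}-A_k|(t,z)\\
&+\sup_z\big(A_k(t,z+\eta)-A_k(t,z)\big).
\end{align*}
If $t\ge2h_k$, the last term is at most $C\eta/\ell_k$ by \eqref{gauss}. The case $t<2h_k$ occurs only when $\delta=0$. Then \eqref{early} and Proposition \ref{smooth}(b), applied to $F_n(0)$ and its translate, bound the last term by $C\sup_z(F_n(0,z+\eta)-F_n(0,z))$. This is $o_\pp(n^{-1/2})$ by Donsker's theorem and the boundedness of the density. The claim now follows from \eqref{tele}.
\end{proof}

\begin{proposition}\label{tightZ}
Every subsequence of $(G_n(0),Z_n)$ has a further subsequence converging in law, uniformly on $\rr$ in the first component and locally uniformly on $(0,1]\times\rr$ in the second. The second component of the limit is continuous.
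\end{proposition}

\begin{proof}
Fix a rectangle $[\delta,1]\times[-L,L]$ and $k$ with $3h_k\le\delta/2$. On a time interval $[ih_k,(i+1)h_k)$ meeting $[\delta,1]$ we have $A_k=R^s$, where $s=(i-2)h_k$. The bound of Proposition \ref{sup} on $F_n-R^s$ extends to the right endpoint, if that is at most $1$, because $F_n-R^s$ is $L^1$-continuous in $t$ and right-continuous in $x$.

Apply Proposition \ref{smooth}(c) to $F_n(s)$ and $R(s)$. On $\Omega_n$ and for large $n$, it bounds a H\"older norm of $\sqrt n(\Sigma(R^s)-\Sigma(R))$ on $[ih_k,(i+1)h_k]\times[-L,L]$ by $C_k\Gamma_n(0)$. Two nearby times lie in the same closed interval or in adjacent ones, and $\Sigma$ is Lipschitz. Hence \eqref{Gamma} and Proposition \ref{sup} show that $Z_n$ is bounded in probability and asymptotically equicontinuous on the rectangle. We conclude by \cite[Theorems 1.5.7 and 1.3.9]{VW}, Donsker's theorem and a diagonal argument.
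\end{proof}

\section{Identification of subsequential limits}\label{ident}

In this section $\HH$ refers to the time interval $[0,1]$. Let $\alpha_n,\nu_n$ be the difference quotients of $\Sigma,B$ between $F_n$ and $R$, set equal to $a(R),b(R)$ where $F_n=R$. Then $Z_n=\alpha_nG_n$. We claim that, for $\delta>0$ and $L<\infty$,
\begin{equation}\label{coef}
\sup_{\delta\le t\le1}\int_{-L}^L\big(|\alpha_n-a(R)|+|\nu_n-b(R)|\big)\dd x\to0\quad\text{in probability}.
\end{equation}
Indeed, on $\Omega_n$ we have $|\alpha_n-a(R)|\le\vartheta_n(R)$, where
\[
\vartheta_n(u):=\sup_{0<|r-u|\le n^{-1/5}}\Big|\frac{\Sigma(r)-\Sigma(u)}{r-u}-a(u)\Big| .
\]
Since $R_x\ge c$ on the rectangle, $\int_{-L}^L\vartheta_n(R)\dd x\le C\int_0^1\vartheta_n\dd u$. This tends to $0$ by Lebesgue's differentiation theorem, and $\nu_n$ is treated alike. Approximating $a$ in $L^1$ by continuous functions shows in the same way that $t\mapsto a(R(t,\cdot))$ is continuous in $L^1_{\mathrm{loc}}$ for $t>0$.

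\begin{proposition}\label{limit}
The SPDE \eqref{spde} has a unique solution $G$, and $(\beta,G)$ is centered Gaussian. Every limit point in Proposition \ref{tightZ} has the law of $(\beta(F_\lambda),a(R)G)$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Uniqueness follows from Lemma \ref{energy}. For existence, let
\[
N(t):=\mathsf g_t*\beta(F_\lambda)+\int_0^t\!\!\int\mathsf g_{t-s}(\cdot-z)\,\big(\sigma(R)R_x^{1/2}\big)(s,z)\dd W(s,z).
\]
The first term is bounded. The second has mean square $L^2(\rr)$ norm at most $C\sqrt t$, since $\int R_x\dd x=1$. So $N$ is a Gaussian element of $\HH$. Solve \eqref{lin} with $\alpha=a(R)$, $\nu=b(R)$, $f=(\alpha-1)N$, $g=\nu N$ and $y_0=0$. Then $G:=N+y$ satisfies \eqref{weak}, and it is a bounded linear image of $N$.

\textbf{Step 2.} For $\zeta\in C_c^\infty([0,1)\times\rr)$ let $M_n(\zeta):=-n^{-1/2}\sum_i\int_0^1\zeta(t,X_i)\sigma_i\dd W_i$. By \eqref{Fn}, \eqref{pme} and Assumption \ref{asmp}(c),
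\begin{equation}\label{prelimit}
\int\zeta(0,\cdot)G_n(0)+\iint(\zeta_t+\nu_n\zeta_x+\alpha_n\zeta_{xx})G_n+M_n(\zeta)=o(1).
\end{equation}
Proposition \ref{onescale} with $s=0$, $\ell=1$, $\varphi=\varphi_0$, together with Lemma \ref{energy} for $R^0-R$, gives
\begin{equation}\label{Hbound}
\sup_n\E\|G_n\|_\HH^2<\infty .
\end{equation}
The quadratic variation of $M_n(\zeta)$ equals $V_n:=-2\iint(\zeta^2)_x\Sigma_n(F_n)$. It is bounded, and by \eqref{Hbound} it converges in probability to $\iint\zeta^2\sigma(R)^2R_x$. Moreover $\E[\exp(\mathrm iM_n(\zeta)+V_n/2)\,|\,\FF_0]=1$. By linearity in $\zeta$, the $M_n(\zeta)$ converge jointly to the variables $\iint\zeta\sigma(R)R_x^{1/2}\dd W$, independently of the limit of $G_n(0)$.

\textbf{Step 3.} Fix a countable dense family of test functions. Pass to a subsequence along which $G_n(0)$, $Z_n$ and these $M_n(\zeta)$ converge jointly, and let $Z_\infty$ be the limit of $Z_n$. By \eqref{coef},
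\begin{equation}\label{L1loc}
G_n=Z_n/\alpha_n\to G_\infty:=Z_\infty/a(R)\quad\text{in }C([\delta,1],L^1([-L,L]))
\end{equation}
in law, for all $\delta>0$ and $L<\infty$. By \eqref{Hbound} and Fatou's lemma, $G_\infty\in\HH$. Again by \eqref{Hbound}, the times $t\le\delta$ contribute $O(\sqrt\delta)$ in $L^2(\pp)$ to the double integral in \eqref{prelimit}.

Letting $n\to\infty$ and then $\delta\to0$, we find that $G_\infty$ satisfies \eqref{weak} for our test functions, with the limits of $G_n(0)$ and $M_n(\zeta)$ as data. By Lemma \ref{energy} these identities determine $G_\infty$ as a function of the data. That function has a closed graph and is therefore measurable. The data have the law identified in Step 2, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Part (a).} Propositions \ref{tightZ} and \ref{limit} give the continuous version of $Z$ and the convergence of $Z_n$. If $\sigma$ is continuous, then $\alpha_n\to a(R)$ locally uniformly in probability, so $G_n\to G$ locally uniformly. Next, $X^{(n)}_{(\lceil nu\rceil)}(t)\le q(t,u)+z/\sqrt n$ holds if and only if
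\[
Z_n\big(t,q+z/\sqrt n\big)+\sqrt n\,\big(\Sigma(R(t,q+z/\sqrt n))-\Sigma(u)\big)\ge0 .
\]
The second term tends to $z\,w(t,q)$, locally uniformly in $(t,u,z)$. By the asymptotic equicontinuity of $Z_n$, the rescaled order statistic equals $-(Z_n/w)(t,q)+o_\pp(1)$ locally uniformly. Finally, $Z/w=G/R_x$.

\textbf{Part (b).} Take $\psi=\min(1,e^{(|x|-L)/2})$ in Proposition \ref{chain} and \eqref{L1}. With $C$ independent of $L$ and $n$,
\[
\E\Big[\sup_{t\le1}\int_{|x|>L}|G_n(t)|\Big]\le C\int\psi\,\Big(\sqrt\Lambda+\sqrt{F_\lambda(1-F_\lambda)}\Big).
\]
By \eqref{LJ} and dominated convergence, this tends to $0$ as $L\to\infty$. Combined with \eqref{L1loc} and Donsker's theorem, it gives convergence in $C([\delta,1],L^1(\rr))$, jointly with that of $G_n(0)$ in $L^1(\rr)$.

To include time $0$ it suffices to show, for the $L^1$ norm and all $\epsilon>0$, that
\begin{equation}\label{zero}
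\lim_{\delta\to0}\limsup_{n\to\infty}\pp\Big(\sup_{t\le\delta}\|G_n(t)-G_n(0)\|>\epsilon\Big)=0 .
\end{equation}
By \eqref{early} and Proposition \ref{chain}, we may replace $G_n(t)$ here by $\sqrt n(S_tF_n(0)-S_tF_\lambda)$. By tightness there is a finite subset of $C_c^\infty(\rr)$ which, with probability as close to $1$ as we wish, contains a function $\zeta$ as close to $G_n(0)$ as we wish. Proposition \ref{layer}(a) with $\varepsilon=n^{-1/2}$ now gives \eqref{zero}.

\textbf{Part (c).} By \eqref{L1loc} and Donsker's theorem, it suffices to show that $\|G(t)\|_{L^1}=\infty$ almost surely. By the Gaussian zero-one law and Fernique's theorem \cite[Theorems 2.5.5 and 2.8.5]{Bo}, this follows from $\E\|G(t)\|_{L^1}=\infty$. For $t=0$ this expectation is $\sqrt{2/\pi}\,J(\lambda)$.

Let $t>0$. We treat the case $\sum_{z\le0}\sqrt{F_\lambda(z)}=\infty$, with $z$ running over integers; the right tail is symmetric. Fix $z$ with $F_\lambda(z+1)\le1/2$ and put $u:=F_\lambda(z)$. By \eqref{weak}, $y:=\E[\beta(u)G]$ solves \eqref{lin} with $\alpha=a(R)$, $\nu=b(R)$ and $f=g=0$. Its initial value $y_0=\min(u,F_\lambda)-uF_\lambda$ is nonnegative, and at least $u/2$ on $[z,z+1]$.

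Let $0\le\chi\in C_c^\infty(\rr)$ equal $1$ on a large interval $[-C,C]$. For smooth coefficients, \eqref{expm} gives
\[
\int\chi(\cdot-z)\,y(t)\ge\frac12\int_z^{z+1}y_0\ge\frac u4 .
\]
This persists for measurable coefficients. Indeed, under bounded a.e.\ approximation of $\alpha,\nu$ the solutions converge in $\HH$ by Lemma \ref{energy}, and hence in distributions at each time. Since $\operatorname{Var}\beta(u)\le u$, the Gaussian variable $\int\chi(\cdot-z)G(t)$ has standard deviation at least $\sqrt{F_\lambda(z)}/4$. Summing over $z$ gives $\E\|G(t)\|_{L^1}=\infty$.

\textbf{Part (d).} For $t\ge2h_k$, Proposition \ref{smooth}(b) gives $\sqrt n\,|A_k-R|(t,x)\le C_k\Gamma_n(|x|-1)$. By \eqref{Gamma} and Proposition \ref{sup} with $L=\infty$, the supremum of $|G_n|$ over $\{\delta\le t\le1,\,|x|\ge L'\}$ tends to $0$ in probability as $n\to\infty$ and then $L'\to\infty$. Together with part (a), this proves the claim for $\delta>0$.

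If $\lambda$ has a bounded density, then $G_n(0)$ converges uniformly to a random element of $C_0(\rr)$. The proof of \eqref{zero} then works for the supremum norm. We use Proposition \ref{sup} with $\delta=0$, and Proposition \ref{layer}(b) with $\mu=C\sqrt t+2n^{-1/2}\|G_n(0)\|_\infty$. This gives the claim for $\delta=0$.
\end{proof}

\begin{rmk}\label{counter}
For merely measurable $\sigma$, the sequence $G_n$ need not be tight in $C([0,1],L^1(\rr))$. Take $b=0$, $\lambda=(\delta_{-1}+\delta_1)/2$, a function $a$ with values in $\{1,2\}$, and the discretization by averages. Then $G_n(0)=\xi_n\mathbf 1_{[-1,1)}$, where $\xi_n$ is asymptotically $N(0,1/4)$. Put $I:=[-\frac12,\frac12]$ and $Y_n(t):=\sqrt n\,(\Sigma(S_tF_n(0))-\Sigma(R(t)))$.

The following bounds hold on $I$, uniformly in the choice of $a$. First, $|R(t)-\frac12|\le\varepsilon(t)$ with $\varepsilon(t)\downarrow0$ as $t\downarrow0$, by monotonicity in $x$ and the uniform convergence of $R(t)$ to $F_\lambda$ in distributions. Second, for fixed $t>0$, $w(t)$ is H\"older continuous and bounded below. Third, $Y_n(t)$ has a H\"older norm at most $C_t|\xi_n|$, by Proposition \ref{smooth}(c).

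We can thus choose $t_k\downarrow0$, independently of $a$, such that $|R(t_k)-\frac12|>\varepsilon(t_{k+1})$ on at least half of $I$. On $\{\varepsilon(t_{k+1})<|u-\frac12|\le\varepsilon(t_k)\}$ let $a$ alternate between $1$ and $2$ on intervals of equal, sufficiently small length. Then $w(t_k)$ and $Y_n(t_k)/\xi_n$ are nearly constant over each period of $a(R(t_k,\cdot))$, and each value of $a$ occupies at least a quarter of the period. Since $|z-1|+|z/2-1|\ge1/2$ for all $z$,
\[
\|Y_n(t_k)/a(R(t_k))-\xi_n\|_{L^1(I)}\ge c\,|\xi_n|,
\]
with $c$ independent of $k$. By Proposition \ref{chain}, \eqref{early} and the argument for \eqref{coef}, $G_n(t_k)$ differs from $Y_n(t_k)/a(R(t_k))$ in $L^1(I)$ by $O_\pp(t_k^{1/8})+o_\pp(1)$ as $n\to\infty$. Hence \eqref{zero} fails.
\end{rmk}

\end{document}
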